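\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pD}{{}^{\mathrm p}\!D}
\newcommand{\pH}{{}^{\mathrm p}\!H}
\newcommand{\ff}{\mathbf f}

\title{Exact and Limiting Differential Spectra for Felke's Power Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Felke's power functions over $\F_q$, $q=p^n$, have exponent
$(q-1)/2+p^{(n+1)/2}+1$ with $n$ odd. For $p\equiv1\pmod4$, Fan expressed
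their differential spectra through unevaluated character sums whose
degrees grow with $n$. For every prime $p\geqslant5$ we give the complete
spectrum in terms of traces on surfaces that do not depend on $n$. Each
frequency satisfies a linear recurrence and lies within $25p^3\sqrt q$ of
an explicit multiple of $q$. For $p\equiv3\pmod4$, $p\geqslant7$, the
differential uniformity is exactly six whenever $n\geqslant11$, and for
all but finitely many $(p,n)$ with $n\geqslant3$. We then treat every
exponent $(q-1)/2+p^k+1$ with $n/\gcd(k,n)$ odd. Apart from three
previously studied families, the same limiting spectrum holds with an
error $O(q^{19/20})$ that is uniform in $p$, $n$ and $k$.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a power function on $\F_q$, where $q=p^n$ is odd, and put
\[
 \omega_i:=\#\{b\in\F_q: F(x+1)-F(x)=b\text{ has exactly $i$ solutions}\}.
\]
These numbers form the \emph{differential spectrum} of $F$. The largest
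$i$ with $\omega_i>0$ is the \emph{differential uniformity} $\Delta$.
Any other nonzero input difference gives the same numbers.

Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$, and let
$\sigma:x\mapsto x^{p^k}$ be an automorphism of odd order. We study
\[
 F_\sigma(x):=\chi(x)x^{1+\sigma}=x^{(q-1)/2+p^k+1}.
\]
\emph{Felke's family} is the case where $n$ is odd and $k=(n+1)/2$.
For $p\equiv1\pmod4$, Felke proved that its uniformity is three unless
$q=17$ \cite[Theorem~2.1]{Felke}. For $p\equiv3\pmod4$ he showed that
these maps are permutations of low uniformity and computed examples.
Fan \cite[Theorem~8.6]{Fan} wrote the spectrum for $p\equiv1\pmod4$ in
terms of three character sums. Their degrees grow with $q$, and that
paper neither evaluates nor estimates them. Li \cite{Li} has since
determined the spectrum for $p=3$. Two other cases of $F_\sigma$ have
been studied: $\sigma=1$ \cite{JLLQ,YMT}, and $p=3$, $k=1$ \cite{YTZ}.

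We evaluate Fan's sums as traces on fixed surfaces, extend the result to
all $p\geqslant5$, and find the limiting spectrum for all remaining
$\sigma$. The limiting proportions $\pi_i$ are given by
\begin{equation}\label{eq:limit}
 \Pi(Z)=\sum_i\pi_iZ^i:=
 \begin{cases}
 (9+15Z+7Z^2+Z^3)/32,&q\equiv1\pmod4,\\
 (147+91Z^2+17Z^4+Z^6)/256,&q\equiv3\pmod4.
 \end{cases}
\end{equation}
Table~\ref{tab:summary} compares the results.

\begin{table}[ht]
\caption{Earlier results and the results of this paper.}\label{tab:summary}
\centering\footnotesize
\begin{tabularx}{\textwidth}{@{}p{0.23\textwidth}p{0.25\textwidth}X@{}}
\toprule
Family & Earlier result & Result here\\
\midrule
Felke, $p\equiv1\pmod4$ & unevaluated character sums \cite{Fan} &
exact traces, a recurrence, and $|\omega_i-\pi_iq|\leqslant25p^3\sqrt q$
(Theorem~\ref{thm:felke})\\
Felke, $p\equiv3\pmod4$ & spectrum for $p=3$ \cite{Li} &
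the same for all $p\geqslant7$, and $\Delta=6$ for $n\geqslant11$
(Corollary~\ref{cor:six})\\
$\sigma$ of odd order & three special families \cite{JLLQ,YMT,YTZ,Li} &
$\omega_i=\pi_iq+O(q^{19/20})$ in all other cases
(Theorem~\ref{thm:all})\\
\bottomrule
\end{tabularx}
\end{table}

The method replaces $\sigma$ by a root of Frobenius on a variety of small
dimension. Roots of Frobenius are familiar from the Suzuki and Ree groups
\cite[\S11]{DL}, and the trace formula we need is Varshavsky's \cite{Var}.
General Lang--Weil estimates for equations in $x$ and $x^\sigma$ are
studied in \cite{HHYZ}; we do not use them. Our square-root bound comes
from a vanishing theorem proved by reduction modulo two. That idea goes
back to Zariski's work on cyclic covers of prime-power degree \cite{Zar};
see also \cite{PS}.

Sections~\ref{sec:sums} and~\ref{sec:trace} set up the sums and the trace
formula. Section~\ref{sec:felke} treats Felke's family and
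Section~\ref{sec:all} treats general $\sigma$. Section~\ref{sec:scope}
records what remains open.

\section{Reducing the Spectrum to Character Sums}\label{sec:sums}

Put $h:=1$ if $q\equiv1\pmod4$ and $h:=2$ otherwise, and let $\eta:=h-1$.
The spectrum is the distribution of
\[
 N(c):=\#\{t\in\F_q:F_\sigma(t+1)-F_\sigma(t-1)=2c\}.
\]
Consider the three equations
\begin{equation}\label{eq:three}
 u+u^\sigma=c,\qquad v^{1+\sigma}=c-1,\qquad w^{1+\sigma}=-c-1,
\end{equation}
whose unknowns we also call $t_1,t_2,t_3$. Since $\sigma$ has odd order,
the first has exactly one solution, and $t\mapsto t^{1+\sigma}$ has kernel
$\{\pm1\}$ on $\F_q^\times$. Hence the other two have $1+\chi(c-1)$ and
$1+\chi(-c-1)$ solutions. Define weights $\kappa_i(f_i)$ by
\[
\begin{array}{c|cccc}
 f_i&1&t+1&t-1&t^2-1\\ \hline
 \kappa_1&1/2&\eta/2&\eta/2&1/2\\
 \kappa_2&1/4&\eta/4&-\eta/4&-1/4\\
 \kappa_3&1/4&-\eta/4&\eta/4&-1/4
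\end{array}
\]
The following case division is that of \cite{Felke} and \cite[\S8]{Fan}.

\begin{lemma}[Three blocks]\label{lem:blocks}
For every $c$, $N(c)\leqslant3h$. For $c\notin\F_p$, one has
$N(c)=N_1+N_2+N_3$, where
\[
 N_i=\sum_{t_i}\sum_{f_i}\kappa_i(f_i)\chi(f_i(t_i))\in\{0,h\}
\]
and $t_i$ runs over the solutions of the $i$th equation in
\eqref{eq:three}.
\end{lemma}

\begin{proof}
Let $t\ne\pm1$ and $e=\chi(t+1)$. The equation defining $N(c)$ reads
$c=e(t+t^\sigma)$ if $\chi(t-1)=e$, and $c=e(t^{1+\sigma}+1)$ otherwise.
The inputs $t=\pm1$ give $c=\pm2$. So every solution is among
$\pm u,\pm v,\pm w$. If $h=1$, the difference is an odd function of $t$,
so $N(c)\leqslant3$ for $c\ne0$. For $c=0$ the list is contained in
$\{0,\pm v\}$. This proves the bound.

For $c\notin\F_p$, the solutions are $u$, $-u$, the roots $v$, and the
roots $w$, subject respectively to
$(\chi(t+1),\chi(t-1))=(+,+),(-,-),(+,-),(-,+)$.
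Let $N_1$ count the first two kinds and $N_2,N_3$ the others. Negating $t$
swaps the two signs and multiplies them by $\chi(-1)$, so $N_i\in\{0,h\}$.
Expanding the indicators $(1\pm\chi(t+1))(1\pm\chi(t-1))/4$ gives the
formula. When $h=1$, the linear terms cancel under $t\mapsto-t$.
\end{proof}

For $J\subseteq\{1,2,3\}$ and $f=\prod_{i\in J}f_i(t_i)$, put
\[
 \kappa(J,f):=\prod_{i\in J}\kappa_i(f_i),\qquad
 S(J,f):=\sum_{c\in\F_q\setminus\F_p}\ \sum_{(t_i)_{i\in J}}\chi(f).
\]
Let $\mathcal F$ be the set of pairs $(J,f)$ such that $\deg f$ is
positive and even and $\kappa(J,f)\ne0$. Put $Y:=(Z^h-1)/h$, so that
$\Pi(Z)=(1+Y/2)(1+Y/4)^2$.

\begin{proposition}[Expansion of the spectrum]\label{prop:expansion}
If $n$ is odd, then
\[
 \sum_{c\notin\F_p}Z^{N(c)}
 =(q-p)\Pi(Z)+\sum_{(J,f)\in\mathcal F}\kappa(J,f)S(J,f)Y^{|J|}.
\]
If $n$ is even, this holds up to $O(p)$ in each coefficient.
\end{proposition}

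\begin{proof}
Expand $Z^{N(c)}=\prod_i(1+YN_i)$. The sums of $\chi(\pm c-1)$ and
$\chi(1-c^2)$ over $\F_q$ are $0$ and $-\chi(-1)$. For odd $n$ they have
the same values over $\F_p$. Thus $S(J,1)=q-p$ for odd $n$, and
$S(J,1)=q+O(p)$ in general.

Terms of odd degree occur only if $h=2$. In that case the substitution
$(c,u,v,w)\mapsto(-c,-u,w,v)$ induces an involution on the pairs $(J,f)$.
It multiplies $S$ by $(-1)^{\deg f_1}$ and $\kappa$ by
$(-1)^{\deg f_2+\deg f_3}$, so these terms cancel.
\end{proof}

\section{Roots of Frobenius and a Trace Formula}\label{sec:trace}

Varieties are defined over $\F_p$ and considered over $\overline\F_p$.
We write $\Fr$ for the $p$-power Frobenius endomorphism. Cohomology has
$2$-adic coefficients, and Tate twists are ignored.

\subsection{The varieties}

Choose coprime integers $s$ and $d\geqslant1$, and put
\[
 j:=kd-sn,\qquad Q:=p^j.
\]
Since $F_{\sigma^{-1}}(x)^\sigma=F_\sigma(x)$, we may replace $(k,s)$ by
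$(-k,-s)$ and assume $j\geqslant0$. Then $\sigma^d=\Fr^j$ on $\F_q$.
If $j=0$, then $d$ is the order of $\sigma$ and so is odd.

Let $G:=\mathbb G_a\times\mathbb G_m\times\mathbb G_m$, written
multiplicatively. Let $\Gamma:=\mathbb A^1\setminus\{\pm1\}$ and
$\gamma(c):=(c,c-1,-c-1)$. Then \eqref{eq:three} says
$gg^\sigma=\gamma(c)$ for $g=(u,v,w)$. Let $X$ be the variety of sequences
$g_m=(u_m,v_m,w_m)\in G$, $m\geqslant0$, with
\[
 g_mg_{m+1}=\gamma(c_m),\quad c_m\in\Gamma,\qquad g_{m+d}=\Fr^jg_m.
\]
The map $(c_0,\dots,c_{d-1}):X\to\Gamma^d$ is a finite \'etale cover. Its
group is
\[
 H=H_1\times H_2\times H_3=\{g\in G:\Fr^jg=g^{(-1)^d}\},
 \qquad |H_1|=Q,\quad |H_2|=|H_3|=Q-(-1)^d.
\]
Put $X_J:=X/\prod_{i\notin J}H_i$; this retains the $c_m$ and the
coordinates indexed by $J$.

Each $X_{\{i\}}$ is open in $\mathbb A^d$. Along $c_0=1$, the cover
$X_{\{2\}}$ is totally ramified and $X_{\{3\}}$ is unramified. Also
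$|H_1|$ is prime to $|H_2|$. Hence $X$ is smooth, affine and irreducible
of dimension $d$. The shift $\phi:(g_m)\mapsto(g_{m+1})$ satisfies
$\phi^d=\Fr^j$.

Fix $(J,f)$ and put $\ff:=\prod_{m=0}^{d-1}f(g_m)$. Over
$\{\ff\ne0\}\subseteq X_J$, adjoin $z_m$ with $z_m^2=f(g_m)$ and
$z_{m+d}=z_m^Q$. This gives a $\{\pm1\}^d$-cover $\widetilde U$, on which
$\phi$ and $\Fr$ act. The product character defines the rank-one local
system $L$ of $\sqrt\ff$, with actions of $\phi$ and $\Fr$. These data
extend uniquely to
\[
 U_{J,f}:=X_J\setminus\{\text{prime divisors along which $\ff$ has odd order}\}.
\]

\subsection{The trace formula}

Choose integers $a,l$ with $ld-as=1$, and put $b:=ln-ak$ and
$\Psi:=\phi^a\Fr^b$. This is an automorphism of the perfection of $X_J$,
which has the same \'etale site as $X_J$. Direct calculation gives
\begin{equation}\label{eq:psi}
 \Psi^d=\Fr^n,\qquad \phi=\Psi^{-s}\Fr^k.
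\end{equation}

We use the Lefschetz--Verdier formula together with the main result of
\cite{Var}, in the following form. Let $\psi$ be an endomorphism of a
smooth proper variety such that $d\psi-1$ is invertible at every fixed
point. Let $\mathcal M$ be a constructible sheaf with a map
$\psi^*\mathcal M\to\mathcal M$. Then the alternating trace on cohomology
is the sum of the traces on the stalks at the fixed points.

\begin{proposition}[Trace formula]\label{prop:trace}
Let $U$ be $\{\ff\ne0\}$ or $U_{J,f}$. Then
\[
 \sum_i(-1)^i\Tr(\Psi\mid H^i_c(U,L))
 =S(J,f)+\sum_{\substack{x\in U,\ \Psi x=x\\ c_0(x)\in\F_p}}\Tr(\Psi\mid L_x).
\]
The last sum has at most $4p$ terms, each equal to $\pm1$. The eigenvalues
of $\Psi$ on $H^i_c(U,L)$ are algebraic numbers whose complex absolute
values are at most $q^{i/(2d)}$.
\end{proposition}

\begin{proof}
Put $y_m:=c_0\circ\Psi^m$ for $0\leqslant m<d$. Since $\gcd(a,d)=1$, these
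are $c_0,\dots,c_{d-1}$ in some order, raised to integral powers of $p$.
They are therefore coordinates on the perfection of $\Gamma^d$, and $\Psi$
acts on them by
\[
 \psi(y_0,\dots,y_{d-1})=(y_1,\dots,y_{d-1},y_0^q).
\]
This map extends to $(\mathbb P^1)^d$ and has nilpotent differential at
each fixed point. Apply the quoted formula to the direct image of $L$,
extended by zero. The alternating trace is then
$\sum_{\Psi x=x}\Tr(\Psi\mid L_x)$.

By \eqref{eq:psi}, a fixed point is $\F_q$-rational and satisfies
$g_{m+1}=g_m^\sigma$. Conversely, such a sequence is fixed, because
$ak+b=ln$. Thus the fixed points on $X_J$ are the solutions of the
equations \eqref{eq:three} indexed by $J$, with $c\ne\pm1$. If
$c\notin\F_p$, then $\ff\ne0$ at the point.

Let $z\in\widetilde U$ lie above such a point $x$, and write
$\Psi z=\epsilon z$ with $\epsilon\in\{\pm1\}^d$. The trace on $L_x$ is
$\prod_m\epsilon_m$. Conjugation by $\Psi$ permutes the $d$ signs in a
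single cycle, so $\Psi^d$ multiplies $z_0$ by $\prod_m\epsilon_m$. Since
$\Psi^d=\Fr^n$, this sign is $\chi(f(g_0))$, as required.

The last assertion is Deligne's bound \cite[3.3.1]{Del} applied to
$\Psi^d=\Fr^n$.
\end{proof}

\section{The Felke Family: Complete Spectrum from Fixed Surfaces}\label{sec:felke}

Let $p\geqslant5$, let $n$ be odd, and let $k=(n+1)/2$. Take $d=2$ and
$s=1$. Then $Q=p$, and we may take $\Psi=\phi^n$. The surfaces $U_{J,f}$,
the sheaves $L$, the map $\phi$ and the set $\mathcal F$ do not depend
on~$n$. Put
\[
 \tau_{J,f}(n):=\Tr(\phi^n\mid H^2_c(U_{J,f},L)),
\]
and write $\omega_i(n)$ for the spectrum over $\F_{p^n}$.

\begin{theorem}[Complete Felke spectrum]\label{thm:felke}
For every prime $p\geqslant5$ and every odd $n\geqslant1$,
\[
 \sum_i\bigl(\omega_i(n)-\omega_i(1)\bigr)Z^i
 =(q-p)\Pi(Z)+\sum_{(J,f)\in\mathcal F}
 \kappa(J,f)\bigl(\tau_{J,f}(n)-\tau_{J,f}(1)\bigr)Y^{|J|}.
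\]
Each $\tau_{J,f}(n)$ is the sum of the $n$th powers of fewer than $7p^3$
algebraic numbers, independent of $n$ and of absolute value at most
$\sqrt p$. Consequently, each sequence $(\omega_i(n))_{n\text{ odd}}$
satisfies a linear recurrence over $\mathbb Q$, and
\[
 |\omega_i(n)-\pi_iq|\leqslant25p^3\sqrt q.
\]
\end{theorem}

The initial values $\omega_i(1)$ are the known spectrum of $x^{(p+3)/2}$
on $\F_p$ \cite{JLLQ,YMT}.

\begin{corollary}[Exact uniformity]\label{cor:six}
Let $p\equiv3\pmod4$ and $p\geqslant7$. Felke's permutation has
differential uniformity six for every odd $n\geqslant11$. The same holds
for $n=9$ if $p\geqslant31$, and for $n=7$ if $p>15625$.
\end{corollary}

The main step is to show that $H^3_c(U_{J,f},L)=0$. The cohomology for $J$
is a direct summand of that for $\{1,2,3\}$ with the same $f$. We
therefore work on $X$ and write $U:=U_{\{1,2,3\},f}$.

Let $R_i\subseteq\{\pm1\}$ be the set of roots of $f_i$, and let $e_i$ be
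its indicator function. The number $|R_1|+|R_2|+|R_3|$ is positive and
even. If $p=5$, each $R_i$ is empty or equal to $\{\pm1\}$.

\subsection{The branch curves}

Let $\overline G\subset\mathbb P^3$ consist of the points $(u:v:w:z)$ at
which at most one of $v,w,z$ vanishes. We write $(u,v,w)$ for
$(u:v:w:1)$. Define a symmetric relation by
\[
 P\perp P'\quad\Longleftrightarrow\quad uz'+zu'=vv'+zz'=-ww'-zz'.
\]
On $G$ it says that $PP'\in\gamma(\Gamma)$. For $P\in\overline G$, the two
linear conditions on $P'$ are independent. Since $d\Fr=0$, the Jacobian
criterion shows that
\[
 \overline X:=\{(g_0,g_1)\in\overline G^2:g_0\perp g_1\perp\Fr g_0\}
\]
is smooth of pure dimension two.

Let $P^\perp:=\{P'\in\overline G:P\perp P'\}$. For $P\notin G$, this set
is empty or is one of the following affine lines, where $*$ is a free
coordinate:
\[
 (u,0,w)^\perp=(1-u,*,-2/w),\quad (u,v,0)^\perp=(-1-u,-2/v,*),\quad
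 (1:v:w:0)^\perp=(*,1/v,-1/w).
\]
Distinct points of the same type have disjoint lines. Hence, on
$\overline X$, a coordinate $g_0$ or $g_1$ lying outside $G$ is
$\F_p$-rational. It follows that $X$ is dense in $\overline X$ and that
its complement is a union of some of the curves
\[
 E_P:=\{P\}\times P^\perp,\qquad E'_P:=P^\perp\times\{P\},
 \qquad P\in\overline G(\F_p).
\]
The $E_P$ are pairwise disjoint, and so are the $E'_P$. The curves $E_P$
and $E'_{P'}$ meet exactly when $P\perp P'$, and they then cross
transversally. The map $\phi$ interchanges $E_P$ and $E'_P$, so $L$ is
ramified along both or along neither. In the first case we call $P$
\emph{branched}. If $P\notin G$, we then also call the line $P^\perp$
branched.

\begin{lemma}[Branch conditions]\label{lem:branch}
The zeros of $\ff$ on $X$ lie on the curves $E_P,E'_P$ with
$P\in H=G(\F_p)$. A rational point or line is branched exactly when the
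corresponding number below is odd:
\[
\begin{array}{ll}
 (u,v,w)\in H:& e_1(u)+e_2(v)+e_3(w),\\
 (u,*,w):& e_1(u)+e_1(1-u)+e_3(w)+e_3(-2/w),\\
 (u,v,*):& e_1(u)+e_1(-1-u)+e_2(v)+e_2(-2/v),\\
 (*,v,w):& e_2(v)+e_3(w).
\end{array}
\]
\end{lemma}

\begin{proof}
Put $\delta_m:=c_{m+1}-c_m$, where $c_2=c_0^p$. Then
\begin{equation}\label{eq:delta}
 \delta_m=u_m^p-u_m=(c_m-1)(v_m^{p-1}-1)=(c_m+1)(w_m^{p-1}-1).
\end{equation}
On $X$, the reduced divisors $\delta_0=0$ and $\delta_1=0$ are
$\bigcup E_P$ and $\bigcup E'_P$, with $P\in H$. This proves the first
assertion and the first row.

Along $E'_P$ with $P$ in the plane $v=0$, the function $v_1$ is a
uniformizer. Both $\delta_0=v_1(v_0^p-v_0)$ and
$\delta_1=v_0^p(v_1^p-v_1)$ vanish simply. By \eqref{eq:delta}, so does
each linear factor of $\ff$ that vanishes on this curve. This gives the
second row, and the third is symmetric.

If $P$ is at infinity, then $1/c_0$ is a uniformizer along $E'_P$ and
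$\delta_0$ is a unit. By \eqref{eq:delta}, the vanishing factors of
$f(g_0)$ again vanish simply. The pole of $f(g_1)$ has the even order
$\deg f$. This gives the last row.
\end{proof}

Let $\mathcal S$ be the set of branched points of $H$. Thus $U$ is the
complement in $X$ of the curves $E_P,E'_P$ with $P\in\mathcal S$.

\begin{lemma}[Connectedness]\label{lem:connected}
The curves $E_P,E'_P$ with $P\in\mathcal S$ lie in a single connected
component of the union of the branch curves in $\overline X$.
\end{lemma}

\begin{proof}
Consider the graph on the branched points with adjacency $\perp$. We must
show that $\mathcal S$ lies in one component and that this component
contains a closed walk of odd length. Two points of $\mathcal S$ on a
branched line are joined by a walk of length two.

Suppose $R_2=R_3=\varnothing$. Then $\mathcal S$ consists of the planes
$u=\pm1$, and all the lines $(\pm1,*,w)$ and $(\pm1,v,*)$ are branched.
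The edges $(1,1,1)\perp(1,1,-3)$ and $(1,1,1)\perp(-1,-1,-1)$ finish this
case. Otherwise, by the symmetry $(u,v,w)\mapsto(-u,w,v)$, we may assume
$R_2\ne\varnothing$.

\emph{Points with $u\notin R_1$.} These form the following subsets of $H$,
for $b\in R_2$ and $r\in R_3$:
\[
 V_b:=\{(u,b,w):u\notin R_1,\ w\notin R_3\},\qquad
 W_r:=\{(u,v,r):u\notin R_1,\ v\notin R_2\}.
\]
The lines $(*,b,w)$ with $w\notin R_3$ are branched, and so is
$(-\frac12,b,*)$. Hence any two points of $V_b$ are joined by an even
walk. The same holds for $W_r$, using $(\frac12,*,r)$.

If $R_2=\{\pm1\}$, the edge $(0,1,2)\perp(0,-1,-\frac12)$ joins $V_1$ to
$V_{-1}$. The walk
\[
 (\tfrac12,b,-2r)\perp(\tfrac12,0,r)\perp(\tfrac12,0,-2r)\perp(\tfrac12,2,r)
\]
joins $V_b$ to $W_r$. If $p\geqslant7$ or $R_3=\varnothing$, the edge
$(0,b,2)\perp(2,b,-\frac32)$ lies within $V_b$ and gives an odd closed
walk. If $p=5$ and $R_3\ne\varnothing$, then $(\frac12,0,r)$ is adjacent
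to both $V_1$ and $V_{-1}$. Together with the edge between those sets,
this gives an odd closed walk.

\emph{Points $(a,b,r)\in R_1\times R_2\times R_3$.} Use
\[
 (1,b,r)\perp(-3,-3b,r)\in W_r,\qquad (-1,b,r)\perp(3,b,-3r)\in V_b.
\]

\emph{Points $(a,v,w)$ with $a\in R_1$, $v\notin R_2$, $w\notin R_3$.}
If $p=5$, then $v=\pm2$, and we use
\[
 (-1,v,w)\perp(1,-1/v,-1/w),\qquad (1,v,w)\perp(2,2/v,1/w)\in V_{2/v}.
\]
Let $p\geqslant7$. The line $(a,v,*)$ is branched if $v\notin-2R_2$, and
$(a,*,w)$ is branched if $w\notin-2R_3$. In particular, $(a,3,*)$ and
$(a,*,3)$ are branched. So if $v\notin-2R_2$ or $w\notin-2R_3$, the point
is connected to
\[
 (a,-4b,3)\perp(-3-a,b,\tfrac23)\in V_b\qquad(b\in R_2).
\]
The remaining points are adjacent to points just treated, since
\[
 (1,-2b,-2r)\perp(1,-\tfrac b2,\tfrac{3r}2),\qquad
 (-1,-2b,-2r)\perp(-1,\tfrac{3b}2,-\tfrac r2).\qedhere
\]
\end{proof}

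\subsection{Vanishing outside the middle degree}

Let $C:=\{g\in G:\Fr(g)g^{-1}\in\gamma(\Gamma)\}$. This is an $H$-cover of
$\Gamma$, connected by the argument used for $X$. The map
$(g,g')\mapsto(g'g^{-1},\Fr(g)g'^{-1})$ identifies
\begin{equation}\label{eq:product}
 X=(C\times C)/H,
\end{equation}
where $H$ acts diagonally.

\begin{lemma}[Double covers]\label{lem:double}
An \'etale double cover of $X$ that splits over $E_P\cap X$ and
$E'_P\cap X$ for all $P\in\mathcal S$ is trivial.
\end{lemma}

\begin{proof}
Let $\pi=\pi_1(\Gamma)$, let $\theta:\pi\to H$ correspond to $C$, and put
$\pi'=\ker\theta$. By \eqref{eq:product} and the K\"unneth formula for
$H^1(C\times C,\F_2)$, the cover is given by a homomorphism
\[
 \lambda:\{(x,y)\in\pi\times\pi:\theta(x)=\theta(y)\}\longrightarrow\F_2.
\]
The curves $E_P\cap X$ are the components above the diagonal of
$\Gamma^2$. Take the base point on $E_{P_0}$, where $P_0\in\mathcal S$.
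Up to conjugacy, the fundamental group of $E_P\cap X$ then has image
$\{(x,txt^{-1}):x\in\pi\}$, where $\theta(t)=(PP_0^{-1})^{\pm1}$.

Splitting over $E_{P_0}$ gives $\lambda(x,y)=\rho(x^{-1}y)$ for a
$\pi$-invariant homomorphism $\rho:\pi'\to\F_2$. The pairing
$\rho([x,y])$ induces an alternating form on $H/H^2\cong\F_2^2$. Splitting
over $E_P$ puts $PP_0^{-1}$ in its radical. If
$R_1\cup R_3\ne\varnothing$, every value $v\in\F_p^\times$ occurs in
$\mathcal S$; otherwise every value of $w$ occurs. Thus the radical is
nonzero, and so the form is zero.

Hence $\rho$ factors through the image of $\pi'$ in the maximal abelian
pro-$2$ quotient $\mathbb Z_2^2$ of $\pi$. That image is
$(p-1)\mathbb Z_2^2$. The curve $E'_{P_0}\cap X$ lies above the graph
$c_1=c_0^p$, and $\Fr$ acts on $\mathbb Z_2^2$ as multiplication by $p$.
Splitting over this curve says that $\rho$ vanishes on
$(p-1)\mathbb Z_2^2$. Therefore $\lambda=0$.
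\end{proof}

\begin{proposition}[Concentration]\label{prop:vanishing}
$H^i_c(U,L)=0$ for $i\ne2$.
\end{proposition}

\begin{proof}
The surface $U$ is smooth and affine. Also $L$ is self-dual, and it is
nontrivial because $\mathcal S\ne\varnothing$. By Artin vanishing and
Poincar\'e duality, it suffices to prove $H^1(U,L)=0$.

A nonzero class gives a continuous action of $\pi_1(U)$ on $\mathbb Q_2$
by maps $z\mapsto\pm z+\beta$, with linear part $L$ and no common fixed
point. The translations in the image form a nonzero compact group. After
an affine change of coordinate, the image is therefore
$\{z\mapsto\pm z+\beta:\beta\in\mathbb Z_2\}$. This is a pro-$2$ group, so
all ramification is tame. The inertia group of each branch curve maps onto
a group of order two generated by a reflection.

Let $\lambda:\pi_1(U)\to\F_2$ be the nonzero homomorphism $\beta\bmod2$.
We may assume that an inertia reflection of one curve $E_{P_0}$, with
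$P_0\in\mathcal S$, is $z\mapsto-z$. At a crossing of two branch curves,
their inertia groups commute by Abhyankar's lemma, and commuting
reflections are equal. By Lemma~\ref{lem:connected}, $\lambda$ vanishes on
the inertia of all $E_P,E'_P$ with $P\in\mathcal S$. By purity, it defines
an \'etale double cover of $X$.

The decomposition group of each of these curves centralizes its inertia
reflection. The centralizer of a reflection is the group it generates, so
$\lambda$ vanishes on the decomposition group. The double cover thus
splits over all these curves, contrary to Lemma~\ref{lem:double}.
\end{proof}

\subsection{Completion of the proofs}

Write $\mathrm e$ for the compactly supported Euler characteristic. Since
$L$ is trivial modulo two, $\dim H^2_c(U,L)=\mathrm e(U)$.

By the Grothendieck--Ogg--Shafarevich formula, the part of $H^*_c(C)$
belonging to a character of $H$ has Euler characteristic $-1$ if the
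character is trivial on $H_1$, and $-2$ otherwise. So \eqref{eq:product}
gives $\mathrm e(X)=(p-1)^2(4p-3)$. Each removed curve is isomorphic to
$\Gamma$, and therefore
\begin{equation}\label{eq:dimension}
 \dim H^2_c(U,L)=(p-1)^2(4p-3)+2|\mathcal S|
 +\#\{(P,P')\in\mathcal S^2:P\perp P'\}.
\end{equation}
Let $\mathcal Z\supseteq\mathcal S$ be the set of points of $H$ with some
coordinate equal to $\pm1$. Then $|\mathcal Z|=6p^2-20p+18$. For $P\in H$,
a point of $P^\perp\cap G$ is determined by any one of its coordinates.
Hence $P$ has at most six neighbors in $\mathcal Z$, and
\begin{equation}\label{eq:dimbound}
 \dim H^2_c(U,L)\leqslant4p^3+37p^2-150p+141\leqslant7p^3-59.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:felke}]
For $c\in\F_p$, all solutions of \eqref{eq:three} lie in $\F_p$, because
$n$ is odd. These targets therefore contribute the spectrum
$(\omega_i(1))$.

For the same reason, the fixed points of $\phi^n$ with $c_0\in\F_p$ are
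exactly the fixed points of $\phi$. Their stalk traces are the same for
$\phi^n$ and for $\phi$. Propositions~\ref{prop:trace}
and~\ref{prop:vanishing} now give
\begin{equation}\label{eq:evaluation}
 S(J,f)=\tau_{J,f}(n)-\tau_{J,f}(1),\qquad |\tau_{J,f}(1)|\leqslant4p.
\end{equation}
Proposition~\ref{prop:expansion} yields the formula.
Proposition~\ref{prop:trace} with $n=1$ bounds the eigenvalues, and
\eqref{eq:dimbound} bounds their number. The recurrence follows, and it
can be taken over $\mathbb Q$ because the $\omega_i(n)$ are integers.

For $n\geqslant3$ we obtain $|S(J,f)|\leqslant7p^3\sqrt q$, and $S(J,f)=0$
for $n=1$. For a fixed $i$, the absolute values of the coefficients of
$Z^i$ in the terms $\kappa(J,f)Y^{|J|}$ sum to at most
$1+\frac{15}8+\frac{21}{32}=\frac{113}{32}$ if $h=1$, and to less than $2$
if $h=2$. Since $|\omega_i(1)-\pi_ip|\leqslant p$, the estimate follows.
\end{proof}

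\begin{proof}[Proof of Corollary~\ref{cor:six}]
By Lemma~\ref{lem:blocks}, it suffices to prove $\omega_6(n)>0$. Only
$J=\{1,2,3\}$ contributes to $Z^6$. The relevant $f$ are the $31$ nonempty
products of an even number of the six factors $u\pm1,v\pm1,w\pm1$. We sum
\eqref{eq:dimension} over them.

For $P\in\mathcal Z$, let $\Lambda(P)$ be the set of factors vanishing at
$P$. Then $P\in\mathcal S$ for exactly $16$ choices of $f$. Two points
$P,P'\in\mathcal Z$ both lie in $\mathcal S$ for $8$ choices, unless
$\Lambda(P')$ is $\Lambda(P)$ or its complement; in those cases there are
$16$. Each of the two special cases occurs for at most one neighbor of
$P$. The dimensions therefore sum to at most
\[
 B(p):=31(p-1)^2(4p-3)+(32+48+16)|\mathcal Z|
 =124p^3+235p^2-1610p+1635.
\]
By \eqref{eq:evaluation}, $256\,\omega_6(n)\geqslant q-125p-B(p)\sqrt q$.
For $n\geqslant7$ we have $125p<\sqrt q$, so it suffices that
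$\sqrt q\geqslant B(p)+1$. Now $B(7)+1=44413<7^{11/2}$. Moreover,
$B(p)+1\leqslant146p^3$ for $p\geqslant11$, and
$B(p)+1\leqslant125p^3$ for $p\geqslant235$. These inequalities cover all
the stated ranges.
\end{proof}

\section{Automorphisms of Odd Order: A Uniform Limiting Spectrum}\label{sec:all}

Call $\sigma$ \emph{exceptional} if $\sigma=1$, or if $p=3$ and
$x\mapsto x^3$ is one of $\sigma^{\pm1},\sigma^{\pm2}$. Up to Frobenius,
the exceptional functions are $x^{(q+3)/2}$, the ternary function
$x^{(q+7)/2}$ with $n$ odd, and Felke's ternary permutation. These are the
families of \cite{JLLQ,YMT}, \cite{YTZ} and \cite{Li}. Their limiting
spectra differ from \eqref{eq:limit}, so they must be excluded.

\begin{theorem}[Uniform limiting spectrum]\label{thm:all}
There is an absolute constant $C$ such that, for every odd $q$ and every
nonexceptional automorphism $\sigma$ of odd order, the spectrum of
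$F_\sigma$ satisfies
\[
 |\omega_i-\pi_iq|\leqslant Cq^{19/20}.
\]
More precisely, for all coprime integers $s$ and $d\geqslant1$,
\begin{equation}\label{eq:general}
 |\omega_i-\pi_iq|\leqslant C_d\,p^{3|kd-sn|}\,q^{\vartheta_d},\qquad
 \vartheta_d:=\frac{\min\{2d-1,\lceil3d/2\rceil+3\}}{2d},
\end{equation}
where $C_d$ depends only on $d$.
\end{theorem}

Together with Lemma~\ref{lem:blocks}, this gives the following.

\begin{corollary}[Uniformity in large fields]\label{cor:all}
For all $q$ above an absolute constant and all nonexceptional $\sigma$ of
odd order, $\Delta=3$ if $q\equiv1\pmod4$ and $\Delta=6$ if
$q\equiv3\pmod4$. In particular, Felke's permutation has uniformity six
for all but finitely many $(p,n)$ with $p\equiv3\pmod4$, $p\geqslant7$ and
$n\geqslant3$ odd.
\end{corollary}

We use the notation of Section~\ref{sec:trace}, with $f\ne1$ and now
$U:=\{\ff\ne0\}\subset X$. As before, the cohomology for a smaller set $J$
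is a direct summand of $H^*_c(U,L)$. Since $\sigma$ is nonexceptional and
has odd order, $d\leqslant2$ implies $Q\geqslant5$.

\subsection{The top degree and the Betti numbers}

\begin{lemma}[Nontriviality]\label{lem:nonsquare}
The function $\ff$ is not a square in $\overline\F_p(X)$. Hence
$H^{2d}_c(U,L)=0$.
\end{lemma}

\begin{proof}
Let $d\geqslant3$. If $f_2=f_3=1$, then $\ff$ has a simple zero on
$X_{\{1\}}$, and hence on $X$. Otherwise we may assume by symmetry that
$f_2(b)=0$ with $b=\pm1$.

On the divisor $v_0=b$ of $X_{\{2\}}$, the coordinates
$v_1,\dots,v_{d-1}$ are free, and $c_i=1+v_iv_{i+1}$ with $v_0=v_d=b$.
For $0\leqslant i<d$, the monomials $v_iv_{i+1}$ involve distinct sets of
variables. The polynomials $c_i+1$ are irreducible and pairwise
nonassociate. For $0\leqslant m<d$,
\[
 u_m^Q-(-1)^du_m=\sum_{i=m}^{m+d-1}\pm c_i,\qquad
 w_m^{Q-(-1)^d}=\pm\prod_{i=m}^{m+d-1}(c_i+1)^{\pm1},
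\]
where $c_{i+d}=c_i^Q$. So no $u_m$ or $w_m$ is constant on a component of
$\{v_0=b\}\subset X$. Thus $\ff$ vanishes simply there.

Let $d=2$. Formula \eqref{eq:delta} holds with $Q$ in place of $p$. Since
$Q\geqslant5$, there is a point $P\in G(\F_Q)$ at which exactly one linear
factor of $f$ vanishes. Then $\ff$ vanishes simply along $g_0=P$.

Let $d=1$, and suppose that $f$ is a square. Choose $i$ with $f_i\ne1$,
and $\zeta\in H_i$ not preserving the set of roots of $f_i$. Then
$f_i\cdot\zeta^*f_i$ is a nonsquare polynomial in $t_i$, of degree at most
four, that becomes a square on $X$. The quadratic subextensions of
$\overline\F_p(X)/\overline\F_p(t_i)$ are generated by square roots of
$c-1$, $c+1$ or $c^2-1$. As a polynomial in $t_i$, each of these is either
a square or has at least $Q\geqslant5$ simple zeros. This is a
contradiction.
\end{proof}

\begin{lemma}[Betti numbers]\label{lem:betti}
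$\sum_i\dim H^i_c(U,L)\leqslant C'_dQ^3$, where $C'_d$ depends only on $d$.
\end{lemma}

\begin{proof}
The \emph{complexity} of a sheaf on $\mathbb P^N$ is the largest total
Betti number of its restriction to a generic linear subspace, over all
dimensions. By \cite[\S5]{SFFK}, the complexity of a tensor product is at
most the product of the complexities times a constant depending only on
$N$.

The groups $H^i_c(U,L)$ are summands of $H^i_c(\widetilde U)$. In a
suitable $\mathbb A^N$, the variety $\widetilde U$ is the intersection of
a closed variety $W$ with the hypersurfaces $u_d=u_0^Q$, $v_d=v_0^Q$ and
$w_d=w_0^Q$. Here $N$ and the number and degrees of the equations of $W$
are bounded in terms of $d$. By Katz's bound \cite{Katz}, which depends
only on these data, the constant sheaf on $W$, extended by zero, has
complexity $O_d(1)$. A generic linear section of one of the three
hypersurfaces is an affine space, a set of $Q$ points, or empty. So each
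has complexity $Q$. Tensoring the four sheaves proves the bound.
\end{proof}

\subsection{Vanishing in a range of degrees}

We use the perverse $t$-structure on $G$, and call a perverse sheaf
\emph{lisse} if it is a shifted local system on all of $G$. Let
$\pr,\mu:G\times\Gamma\to G$ be given by $\pr(g,c)=g$ and
$\mu(g,c)=\gamma(c)g^{-1}$. Put $MK:=\mu_!\pr^*K[1]$.

Both maps are smooth with connected one-dimensional fibers. Hence
$M(\pD^{\leqslant0})\subseteq\pD^{\leqslant1}$. Moreover, $\pr^*[1]$ and
$\mu^*[1]$ preserve simple perverse sheaves, and their images are closed
under subquotients \cite[4.2.4--4.2.6]{BBD}.

\begin{lemma}[Lisse quotients]\label{lem:lisse}
Let $K\in\pD^{\leqslant0}$. Every simple quotient $A$ of $\pH^1(MK)$ is
lisse. If there is one, then $\pH^0(K)$ has a simple lisse quotient.
\end{lemma}

\begin{proof}
Adjunction gives a surjection $\pr^*\pH^0(K)[1]\to\mu^*A[1]$. Hence
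$\mu^*A\cong\pr^*K'$ for a simple quotient $K'$ of $\pH^0(K)$. Restricting
to $G\times\{c\}$ for each $c$ shows that the isomorphism classes of $A$
and $K'$ are invariant under translation by all $\gamma(c)\gamma(c')^{-1}$.

These elements generate a closed connected subgroup of $G$. A proper such
subgroup lies in $\{u=0\}$ or in the kernel of a nontrivial character.
But $c$ and all nontrivial monomials in $c-1,c+1$ are nonconstant. So the
subgroup is $G$, and $A$ and $K'$ are lisse.
\end{proof}

\begin{proposition}[Cohomological range]\label{prop:range}
If $d\geqslant6$, then $H^i_c(U,L)=0$ for $i>\lceil3d/2\rceil+3$.
\end{proposition}

\begin{proof}
Let $\iota:\{f\ne0\}\to G$ be the inclusion, and let $\mathcal L$ be the
sheaf of $\sqrt f$, extended by zero to $G$. It is an external product of
sheaves on curves, each with monodromy $-1$ at every omitted point. Hence
$\mathcal L=R\iota_*\iota^*\mathcal L$. Tensoring with $\mathcal L$
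preserves $\pD^{\leqslant0}$. Put $TK:=M(K\otimes\mathcal L)$.

We first show that $T^2(\pD^{\leqslant0})\subseteq\pD^{\leqslant1}$. Let
$K\in\pD^{\leqslant0}$, and suppose $\pH^2(T^2K)\ne0$. By
Lemma~\ref{lem:lisse}, there is a simple lisse $K'$ with
\[
 0\ne\Hom(TK[1]\otimes\mathcal L,K')=\Hom(TK[1],K'\otimes\mathcal L).
\]
The perverse sheaf $K'\otimes\mathcal L$ is the intermediate extension of
its restriction to $\{f\ne0\}$, so it is simple. It is not lisse, yet it
is a quotient of $\pH^1(TK)$. This contradicts Lemma~\ref{lem:lisse}.

Let $\delta_g$ be the skyscraper sheaf at $g\in G$. For $m\leqslant3$, the
generic stalk of $T^m\delta_g$ is the cohomology of a finite set, shifted
by $m$, and this set is empty unless $m=3$. So this stalk vanishes in
degree $-2$, and $\pH^1(T^m\delta_g)$ has no lisse quotient. By induction
and Lemma~\ref{lem:lisse}, $T^m\delta_g\in\pD^{\leqslant0}$ for
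$m\leqslant3$. Consequently
\[
 T^m\delta_g\in\pD^{\leqslant\lceil(m-3)/2\rceil}\qquad(m\geqslant3).
\]

Let $U_g$ be the fiber of $g_0:U\to G$ over $g$. Cutting the chain
$g_0,\dots,g_d$ at $g_3$ gives
\[
 R\Gamma_c(U_g,L)[d]\cong
 R\Gamma_c\bigl(G,\ \mathcal L\otimes T^3\delta_g\otimes
 T^{d-3}\delta_{\Fr^jg}\bigr).
\]
For $A,B\in\pD^{\leqslant0}$, the complex $R\Gamma_c(G,A\otimes B)$ lies in
degrees at most zero, since it is dual to $R\Hom(A,\mathbb DB)$. Therefore
$H^i_c(U_g,L)=0$ for $i>d+\lceil(d-6)/2\rceil$. The base $G$ has dimension
three, so the Leray spectral sequence adds at most six.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Lemma~\ref{lem:nonsquare} and Proposition~\ref{prop:range},
$H^i_c(U,L)=0$ for $i>2d\vartheta_d$. Proposition~\ref{prop:trace} and
Lemma~\ref{lem:betti} then give
\[
 |S(J,f)|\leqslant C'_dQ^3q^{\vartheta_d}+4p.
\]
Since $\sigma\ne1$ has odd order, $p\leqslant q^{1/3}$. Thus
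Proposition~\ref{prop:expansion} proves \eqref{eq:general}.

One has $\vartheta_d\leqslant17/18$ for all $d$. By Dirichlet's theorem,
there are coprime $s,d$ with $1\leqslant d\leqslant540$ and
$|kd-sn|\leqslant n/540$. For this choice, the right side of
\eqref{eq:general} is $O(q^{1/180+17/18})=O(q^{19/20})$.
\end{proof}

\section{Scope and Limitations}\label{sec:scope}

Theorem~\ref{thm:felke} is exact, but we do not compute the eigenvalues of
$\phi$ in closed form. For $p\equiv3\pmod4$, the uniformity is left
undetermined here for finitely many pairs $(p,n)$ with
$n\in\{3,5,7,9\}$. Some exceptions do occur. Felke's computations
\cite[\S2]{Felke} give uniformity four for $(7,3)$ and $(11,3)$, and six
for $(7,5)$, $(7,7)$ and $(11,5)$.

The exponent $19/20$ is not claimed to be optimal. We have not decided
whether the error in Theorem~\ref{thm:all} is $O(q^{1/2+\varepsilon})$
uniformly in $\sigma$. Our argument gives square-root cancellation for
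fixed $p$ and $k$, by \eqref{eq:general} with $d=1$, and for Felke's family
with fixed $p$.

\section{Conclusion}

For every $p\geqslant5$, the spectrum of Felke's function is governed by
the middle cohomology of finitely many fixed surfaces. This gives an exact
recurrence, a square-root error term, and the exact uniformity for all odd
$n\geqslant11$. Rational approximation of $k/n$ extends the limiting
spectrum to all automorphisms of odd order outside three known families.

\begin{thebibliography}{99}

\bibitem{BBD} A. Beilinson, J. Bernstein, and P. Deligne, \emph{Faisceaux
pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{Del} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math.
IH\'ES \textbf{52} (1980), 137--252.

\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive
groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem{Fan} X. Fan, \emph{Exact differential spectra for five families of
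power functions}, arXiv:2611.26174.

\bibitem{Felke} P. Felke, \emph{The multivariate method strikes again: new
power functions with low differential uniformity in odd characteristic},
Cryptogr. Commun. \textbf{12} (2020), 841--857.

\bibitem{HHYZ} M. Hils, E. Hrushovski, J. Ye, and T. Zou, \emph{Lang--Weil
type estimates in finite difference fields}, arXiv:2406.00880.

\bibitem{JLLQ} S. Jiang, K. Li, Y. Li, and L. Qu, \emph{Differential
spectrum of a class of power functions}, J. Cryptologic Res. \textbf{9}
(2022).

\bibitem{Katz} N. M. Katz, \emph{Sums of Betti numbers in arbitrary
characteristic}, Finite Fields Appl. \textbf{7} (2001), 29--44.

\bibitem{Li} M. Li, \emph{Differential spectra of Felke's permutation and
related APN power functions in odd characteristic}, arXiv:2612.50178.

\bibitem{PS} S. Papadima and A. I. Suciu, \emph{The spectral sequence of an
equivariant chain complex and homology with local coefficients}, Trans.
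Amer. Math. Soc. \textbf{362} (2010), 2685--2721.

\bibitem{SFFK} W. Sawin, A. Forey, J. Fres\'an, and E. Kowalski,
\emph{Quantitative sheaf theory}, J. Amer. Math. Soc. \textbf{36} (2023),
653--726.

\bibitem{Var} Y. Varshavsky, \emph{Local terms for transversal
intersections}, arXiv:2003.06815.

\bibitem{YMT} H. Yan, S. Mesnager, and X. Tan, \emph{Two low differentially
uniform power permutations over odd characteristic finite fields: APN and
differentially $4$-uniform functions}, arXiv:2210.09822.

\bibitem{YTZ} H. Yan, C. Tang, and Z. Zhou, \emph{A family of
differentially $4$-uniform ternary power permutations}, arXiv:2612.14685.

\bibitem{Zar} O. Zariski, \emph{On the linear connection index of the
algebraic surfaces $z^n=f(x,y)$}, Proc. Nat. Acad. Sci. USA \textbf{15}
(1929), 494--501.

\end{thebibliography}
\end{document}
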